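\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claimend}{{\hfill $\blacksquare$}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Conv}{Conv}

\title{Baire Class One Hahn-Mazurkiewicz and Bing-Moise Theorems}
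\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dud\'ak and Vejnar showed that a continuous mapping of the unit interval onto a Peano continuum can be chosen as a Borel measurable function of the continuum, and they asked whether a convex metric can be chosen in this way too. We prove that both choices can be made by mappings of Baire class one, and so can the choice of a parametrized arc between two given points. In all three cases the class is optimal. The result on convex metrics rests on an extension theorem whose constants do not depend on the continuum.
\end{abstract}

\section{Introduction}

Once an existence theorem is known, one can ask how regularly the object it produces can depend on the data. If the data and the objects form topological spaces, the first problem is to find a Borel measurable choice, and the next one is to find the least Borel class of such a choice. We solve the latter problem for three classical statements about a Peano continuum $X$:
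(a) $X$ is a continuous image of $[0,1]$,
(b) $X$ is arcwise connected,
(c) $X$ admits a convex metric.
Peano continua are regarded as points of the hyperspace of the Hilbert cube with the Vietoris topology.

Dud\'ak and Vejnar \cite{DV} obtained Borel measurable versions of (a) and (b). Their proof composes infinitely many Borel choices, and they state no bound on the class of the result. Statement (c) is the solution by Bing \cite{BingPart} and Moise \cite{Moise} of a problem of Menger \cite{Menger}. Whether it has a Borel measurable version is Question 1.1 in \cite{DV}, which to our knowledge has remained open. Our results are the following.

\begin{thmx}[with details in Theorem \ref{ThmPar}]
A continuous surjection $[0,1]\to X$ can be assigned to every Peano continuum $X$ by a mapping of Baire class one.
\end{thmx}

\begin{thmx}[with details in Theorem \ref{ThmArc}]
An embedding $[0,1]\to X$ with end-points $x$ and $y$ can be assigned to every Peano continuum $X$ with distinct points $x,y\in X$ by a mapping of Baire class one.
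\end{thmx}

\begin{thmx}[with details in Theorem \ref{ThmConv}]
A convex metric can be assigned to every Peano continuum by a mapping of Baire class one. In particular, the question of Dud\'ak and Vejnar has a positive answer.
\end{thmx}

\begin{thmx}[with details in Theorem \ref{ThmOpt}]
Any assignment of the objects in Theorems A, B or C is discontinuous at every nondegenerate continuum. In Theorems A and C, the domain cannot even be split into countably many sets on which the assignment is continuous.
\end{thmx}

In Theorems A, B and C we in fact find a sequence of assignments whose values are dense in the set of all admissible objects. Each time we apply the Kuratowski and Ryll-Nardzewski selection theorem, after showing that the existence of an admissible object in a given open set is witnessed by finitely many subcontinua. For paths and arcs this is short. For convex metrics it is the main part of the paper: we have to turn a finite weighted configuration of subcontinua into a convex metric, with an error which does not depend on the continuum. This is done by Proposition \ref{Extension}, a quantitative form of Bing's theorem on extending convex metrics \cite{BingConv}. The idea of making large connected sets cheap and halving the price of crossing between them at each step comes from Bing's work \cite{BingConv,BingPart}. We use trees in place of his partitions.

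Apart from \cite{DV}, the closest earlier work on (a) and (b) belongs to computable analysis. Couch, Daniel and McNicholl \cite{CDM} compute a parametrization of a Peano continuum in a Euclidean space from the continuum together with a local connectivity operator, and they show that this additional input cannot be omitted. Effective arcwise connectedness is treated in \cite{DM}. For Euclidean continua, these algorithms suggest another route to Theorems A and B. A different refinement of (a), which controls the modulus of continuity of a single parametrization, is proved in \cite{BMNS}.

The sequences used to prove discontinuity in Theorem D are not equi-locally connected. We do not know whether this is the only obstacle in the case of metrics.

\begin{question}
Can a convex metric be assigned to every Peano continuum so that the assignment preserves the limits of all convergent equi-locally connected sequences?
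\end{question}

\section{Preliminaries}

We write $\N=\{1,2,\dotsc\}$, $I=[0,1]$ and $Q=I^{\N}$. Unless another metric is indicated, distances in $Q$ refer to
\[ \varrho(x,y)=\max_{i\in\N}2^{-i}|x_i-y_i|. \]
The nonempty subcontinua of $Q$ form a compact metrizable space $\CC(Q)$ in the Vietoris topology. Its subspace of Peano (that is, locally connected) continua is $\LC(Q)$. The space $C(I,Q)$ of continuous mappings and its subspace $\mathcal E(I,Q)$ of embeddings carry the topology of uniform convergence, and both are Polish. A mapping between metrizable spaces is of \emph{Baire class one} if the preimages of open sets are $F_\sigma$ (see \cite[24.1]{Kechris}).

We use three facts from \cite[Chapter VIII]{Nadler}. The Peano continua are exactly the continua which are continuous images of $I$. A continuum is Peano if and only if, for each $\eps>0$, it is a finite union of continua of diameter less than $\eps$. Peano continua are arcwise connected.

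A metric $d$ on a continuum $X$ is \emph{convex} if it is compatible and for all $x,y\in X$ there is $z\in X$ with $d(x,z)=d(z,y)=\frac12d(x,y)$. Equivalently, any two distinct points are the end-points of a \emph{geodesic}, that is, of an arc isometric to an interval. A continuum with a convex metric has connected balls, so it is Peano. Suppose that a continuum $G$ is the union of finitely many subcontinua with finite pairwise intersections, each equipped with a convex metric. Minimizing the sum of consecutive distances, over finite sequences in which consecutive points lie in a common piece, gives a convex metric on $G$. We call it the \emph{glued metric}.

Let $\M$ be the set of compatible metrics on $Q$, with the topology given by the supremum norm $\|\cdot\|$. A continuous metric on a compact space is compatible. Thus $\M$ consists of the continuous pseudometrics which are positive on each of the compact sets $\{(x,y)\,;\ \varrho(x,y)\ge1/k\}$. It is therefore $G_\delta$ in $C(Q\times Q,\R)$, hence Polish. By a theorem of Hausdorff \cite{Hausdorff}, every compatible metric on a closed subset of $Q$ extends to an element of $\M$, so $\M$ codes the metrics on all subcontinua of $Q$.

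\begin{lemma}\label{Fatten}
Let $X\in\LC(Q)$, let $K\subseteq X$ be a continuum and let $\theta>0$. There is a Peano continuum $L$ with $K\subseteq L\subseteq X$ which lies in the $\theta$-neighbourhood of $K$.
\end{lemma}
\begin{proof}
Let $f$ map $I$ continuously onto $X$. Cut $I$ into finitely many closed intervals whose images have diameter less than $\theta$, and let $L$ be the union of those images which meet $K$. Then $L$ is a continuum containing $K$. Cutting the intervals further shows that $L$ is Peano.
\end{proof}

Consequently, finitely many subcontinua of $X$ can be enlarged to Peano subcontinua of $X$ without violating any given open condition which they satisfy.

\begin{lemma}\label{Projection}
Let $T$ be metrizable and let $Z$ be $\sigma$-compact and metrizable. The projection to $T$ of an $F_\sigma$ subset of $T\times Z$ is $F_\sigma$.
\end{lemma}
\begin{proof}
The set is a countable union of closed subsets of products $T\times C$ with $C$ compact, and the projection along a compact space is a closed mapping.
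\end{proof}

We shall apply this to conditions on continua and points. The conditions $x\in K$, $K\subseteq L$, $K\cap L\ne\emptyset$ and $K_1\cup\dots\cup K_m=X$ are closed. Their negations are open, and so are $\diam K<\eps$ and $K\subseteq U$ for open $U$. Any finite conjunction of such conditions is $F_\sigma$.

If $P$ assigns a set $P(t)\subseteq Y$ to each $t\in T$, put $P^-(U)=\{t\in T\,;\ P(t)\cap U\neq\emptyset\}$. A \emph{selector} of $P$ is a mapping $s\colon T\to Y$ with $s(t)\in P(t)$ for all $t$. The next result is the theorem of Kuratowski and Ryll-Nardzewski \cite{KRN} for the field of sets which are both $F_\sigma$ and $G_\delta$.

\begin{theorem*}
Let $T$ be metrizable, let $Y$ be Polish and let $P(t)\subseteq Y$ be nonempty and closed for each $t\in T$. If $P^-(U)$ is $F_\sigma$ for every open $U\subseteq Y$, then $P$ has a selector of Baire class one.
\end{theorem*}

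Since $Y$ is second countable, it is enough to check the assumption on a base. The usual argument for Castaing representations gives a stronger conclusion.

\begin{lemma}\label{Selection}
Under the same assumptions, $P$ has selectors $s_n$, $n\in\N$, of Baire class one such that $\{s_n(t)\,;\ n\in\N\}$ is dense in $P(t)$ for every $t\in T$.
\end{lemma}
\begin{proof}
For $U$ in a countable base of $Y$, write $P^-(U)=\bigcup_kC_k$ with $C_k$ closed. For each $k$, let $R(t)=\overline{P(t)\cap U}$ if $t\in C_k$, and $R(t)=P(t)$ otherwise. For open $W$, the set
\[ R^-(W)=\big(C_k\cap P^-(U\cap W)\big)\cup\big(P^-(W)\setminus C_k\big) \]
is $F_\sigma$. Hence $P$ has a selector of Baire class one which maps $C_k$ into $\overline U$. Take one such selector for each pair $(U,k)$.
\end{proof}

We call $(s_n)$ a \emph{dense sequence of selectors}. The last lemma of this section is a special case of Ishiki's interpolation theorem \cite{Ishiki}. A direct proof is short.

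\begin{lemma}\label{Interpolation}
Let $d$ be a compatible metric on $X\in\CC(Q)$, let $e\in\M$ and $\beta>0$. If $|d-e|\le\beta$ on $X\times X$, then $d$ extends to some $d'\in\M$ with $\|d'-e\|\le\beta$.
\end{lemma}
\begin{proof}
Extend $d$ to $\bar d\in\M$ and put $e_1=e+\min\{\bar d,\beta\}$. Then $e_1\in\M$ and $e_1\ge d$ on $X\times X$. It follows that
\[ d'(x,y)=\min\Big\{e_1(x,y),\ \min_{a,b\in X}\big(e_1(x,a)+d(a,b)+e_1(b,y)\big)\Big\} \]
satisfies the triangle inequality and extends $d$. It is positive for $x\ne y$, since the inner minimum is attained. Finally, $e-\beta\le d'\le e_1\le e+\beta$, and $d'\le e_1$ implies that $d'$ is continuous.
\end{proof}

\section{The Hahn-Mazurkiewicz Theorem in a Baire class one way}

Our goal here is Theorem A, also with prescribed end-points. We do not construct the parametrizations. We only determine when one exists in a basic open set. Let $\mathcal B$ be the closed subset of $\LC(Q)\times Q\times Q$ consisting of the triples $(X,x,y)$ with $x,y\in X$. Put
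\begin{align*}
\Par(X)&=\{f\in C(I,Q)\,;\ f(I)=X\},\\
\Par(X,x,y)&=\{f\in\Par(X)\,;\ f(0)=x,\ f(1)=y\}.
\end{align*}
These sets are closed, because $f\mapsto f(I)$ is continuous. They are nonempty: any $f\in\Par(X)$ can be precomposed with a continuous surjection $I\to I$ which sends $0$ into $f^{-1}(x)$ and $1$ into $f^{-1}(y)$.

For $m\ge2$ and open sets $U_1,\dotsc,U_m\subseteq Q$, let $J_i=[\frac{i-1}m,\frac im]$ and
\[ \langle U_1,\dotsc,U_m\rangle=\{f\in C(I,Q)\,;\ f(J_i)\subseteq U_i\text{ for }i=1,\dotsc,m\}. \]
By uniform continuity, these open sets form a base of $C(I,Q)$.

\begin{lemma}\label{ParWitness}
Let $(X,x,y)\in\mathcal B$. The set $\Par(X,x,y)$ meets $\langle U_1,\dotsc,U_m\rangle$ if and only if there are continua $K_i\subseteq U_i$ such that $K_1\cup\dots\cup K_m=X$, $x\in K_1$, $y\in K_m$ and $K_i\cap K_{i+1}\ne\emptyset$ for $i<m$.
\end{lemma}
\begin{proof}
If $f$ belongs to both sets, take $K_i=f(J_i)$. Conversely, by Lemma \ref{Fatten} we may assume that the continua $K_i$ are Peano. Let $z_0=x$, $z_m=y$, and pick $z_i\in K_i\cap K_{i+1}$ for $0<i<m$. Map each $J_i$ continuously onto $K_i$, starting at $z_{i-1}$ and ending at $z_i$. Together these mappings form an element of both sets.
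\end{proof}

\begin{theorem}\label{ThmPar}
The assignment $X\mapsto\Par(X)$ on $\LC(Q)$ has a dense sequence of selectors of Baire class one. The same holds for the assignment $(X,x,y)\mapsto\Par(X,x,y)$ on $\mathcal B$.
\end{theorem}
\begin{proof}
Let $U=\langle U_1,\dotsc,U_m\rangle$. By Lemma \ref{ParWitness}, the set of triples for which $\Par(X,x,y)$ meets $U$ is the projection of an $F_\sigma$ subset of $\mathcal B\times\CC(Q)^m$. It is $F_\sigma$ by Lemma \ref{Projection}. Projecting further along $Q\times Q$, we see that $\{X\,;\ \Par(X)\cap U\ne\emptyset\}$ is $F_\sigma$ in $\LC(Q)$. Now apply Lemma \ref{Selection} to both assignments.
\end{proof}

\section{Peano continua are arcwise connected in a Baire class one way}

The same method selects arcs, once the witnessing continua are required to form a simple chain. Let $\mathcal D=\{(X,x,y)\in\mathcal B\,;\ x\ne y\}$. For $(X,x,y)\in\mathcal D$, the set
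\[ \Arc(X,x,y)=\{g\in\mathcal E(I,Q)\,;\ g(I)\subseteq X,\ g(0)=x,\ g(1)=y\} \]
is nonempty and closed in the Polish space $\mathcal E(I,Q)$.

\begin{lemma}\label{ArcWitness}
Let $(X,x,y)\in\mathcal D$. The set $\Arc(X,x,y)$ meets $\langle U_1,\dotsc,U_m\rangle$ if and only if there are continua $K_i\subseteq X\cap U_i$ such that $x\in K_1\setminus K_2$, $y\in K_m\setminus K_{m-1}$, and $K_i\cap K_j\ne\emptyset$ exactly when $|i-j|\le1$.
\end{lemma}
\begin{proof}
If $g$ belongs to both sets, take $K_i=g(J_i)$. Conversely, we may again assume that the continua $K_i$ are Peano. Put $z_0=x$. Suppose that $1\le i<m$ and $z_{i-1}\in K_i\setminus K_{i+1}$. Follow an arc in $K_i$ from $z_{i-1}$ to $K_{i+1}$, and stop at its first point $z_i$ in $K_{i+1}$. Call the resulting arc $A_i$. As $z_i\in K_i$, we have $z_i\notin K_{i+2}$ if $i<m-1$, and $z_i\ne y$ if $i=m-1$. So the construction can continue, and we finish it with an arc $A_m\subseteq K_m$ from $z_{m-1}$ to $y$.

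We have $A_i\cap A_{i+1}=\{z_i\}$, and $A_i\cap A_j=\emptyset$ for $|i-j|>1$. Mapping each $J_i$ homeomorphically onto $A_i$, from $z_{i-1}$ to $z_i$, gives the required embedding.
\end{proof}

\begin{theorem}\label{ThmArc}
The assignment $\Arc$ on $\mathcal D$ has a dense sequence of selectors of Baire class one.
\end{theorem}
\begin{proof}
By Lemmata \ref{ArcWitness} and \ref{Projection}, the set $\Arc^-(U)$ is $F_\sigma$ for all $U$ in a base of $\mathcal E(I,Q)$. Apply Lemma \ref{Selection}.
\end{proof}

Since $g\mapsto g(I)$ is continuous, this also gives a Baire class one choice of the arc as a set, which is the object selected in \cite{DV}.

\section{Extending convex metrics in a uniform way}

In this section we extend a convex metric from a sufficiently dense subcontinuum $G$ to a Peano continuum $X$, keeping all points close to $G$. It is essential that the required density does not depend on $X$. We attach to $G$ successive generations of small trees, and we allow short jumps at a price which is halved in each generation. The trees are metrized so that the cheaper jumps create no shortcuts.

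\begin{definition}
A closed subset $A$ of $X\in\LC(Q)$ is a \emph{strong $\eta$-net} of $X$ if $X$ is a finite union of continua of diameter less than $\eta$, each of which meets $A$.
\end{definition}

Every Peano continuum has a finite strong $\eta$-net for each $\eta>0$, and a closed subset of $X$ containing a strong $\eta$-net is again one. If $A$ is a strong $\eta$-net, then Lemma \ref{Fatten} shows that every point of $X\setminus A$ is joined to $A$ by an arc in $X$ of diameter less than $\eta$.

By a tree we mean a finite connected topological graph without simple closed curves. The next lemma uses a colouring of cubes which is standard in dimension theory. A related problem for finite graphs is known as cluster aggregation \cite{BCF}.

\begin{lemma}\label{Forest}
For every $\delta>0$ there is $\eta(\delta)\in(0,\delta)$ with the following property. If $X\in\LC(Q)$, $G$ is a strong $\eta(\delta)$-net of $X$ and $F\subseteq X$ is finite, then there are trees $T_1,\dotsc,T_m\subseteq X$, $m\ge0$, such that:
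\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $F\subseteq G\cup T_1\cup\dots\cup T_m$;
\item $T_j$ meets $G$ in a single point, called its root, which is an end-point of $T_j$;
\item the sets $T_j\setminus G$ are pairwise disjoint;
\item $\diam T_j\le\delta/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\in\N$ be least with $2^{-N}\le\delta/10$, and put
\[ s=2^{-N-2}\delta/10,\qquad \eta(\delta)=2^{-N-1}s,\qquad \sigma(x,y)=\max_{i\le N}|x_i-y_i|. \]
Then $\sigma\le2^N\varrho$ and $\varrho\le\max\{\sigma,2^{-N}\}$. Define the \emph{cube} of $x\in Q$ as the vector $(\lfloor x_i/s\rfloor)_{i\le N}$, and the \emph{colour} of $x$ as this vector modulo $2$. Two points of the same colour have the same cube if and only if their $\sigma$-distance is less than $s$.

Order the $2^N$ colours linearly, and go through the points of $F$ in nondecreasing order of colour. At each moment, let $H$ be the union of $G$ and the trees built so far. If the current point $x$ is in $H$, do nothing. Otherwise take an arc in $X$ from $x$ to $G$ of diameter less than $\eta(\delta)$. Let $B_x$ be its initial subarc up to its first point $q_x$ in $H$. Note that $\diam_\sigma B_x<s/2$. If $q_x\in G$, then $B_x$ starts a new tree with root $q_x$. If not, add $B_x$ to the unique tree containing $q_x$. This procedure ensures (i), (ii) and (iii).

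Let $z$ be a point of a tree with root $r$. There are points $x^0,\dotsc,x^k\in F$, each treated later than the next one, such that $z\in B_{x^0}$, $q_{x^i}\in B_{x^{i+1}}$ for $i<k$, and $q_{x^k}=r$. Their colours do not increase, and $\sigma(x^i,x^{i+1})<s$. Hence the sequence splits into at most $2^N$ consecutive blocks, on each of which the cube is constant. Therefore $\sigma(x^0,x^k)\le2^Ns+(2^N-1)s$, and so $\sigma(z,r)\le2^{N+1}s$. Each tree thus has $\sigma$-diameter at most $2^{N+2}s=\delta/10$, which gives (iv).
\end{proof}

The function $\eta$ defined in this proof is fixed for the rest of the paper.

\begin{proposition}\label{Extension}
Let $X\in\LC(Q)$ and $c,\delta>0$. Let $G$ be a continuum which is a strong $\eta(\delta)$-net of $X$. Let $\ell$ be a convex metric on $G$ such that $\ell(x,y)\le c$ whenever $x,y\in G$ and $\varrho(x,y)\le\delta$. Then $\ell$ extends to a convex metric $d$ on $X$ such that for each $x\in X$ there is $x'\in G$ with $d(x,x')\le2c$ and $\varrho(x,x')\le\delta$.
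\end{proposition}
\begin{proof}
Put $c_n=2^{-n}c$ and $(G_0,\ell_0,\delta_0)=(G,\ell,\delta)$. Suppose that we have a continuum $G_n$ which is a strong $\eta(\delta_n)$-net of $X$, and a convex metric $\ell_n$ on $G_n$. Choose $0<\delta_{n+1}\le\delta_n/10$ so that
\begin{equation}\label{eq1}
x,y\in G_n,\ \varrho(x,y)\le3\delta_{n+1}\implies\ell_n(x,y)\le c_{n+1}.
\end{equation}
Apply Lemma \ref{Forest} to $\delta_n$, to $G_n$ and to a finite strong $\eta(\delta_{n+1})$-net $F$ of $X$. Let $G_{n+1}$ be the union of $G_n$ and the resulting trees $T_j$. It is a continuum and a strong $\eta(\delta_{n+1})$-net of $X$.

In each $T_j$, choose an arc which starts at the root, contains no branch point of $T_j$ and has diameter at most $\delta_{n+1}$. Give $T_j$ a convex metric in which this arc has length $c_{n+1}$ and the rest of $T_j$ has total length at most $c_{n+1}$. Let $\ell_{n+1}$ be the glued metric on $G_{n+1}$. It extends $\ell_n$.

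Let $r_n\colon G_{n+1}\to G_n$ be the retraction which collapses each $T_j$ to its root, and let $h_n(z)=\ell_{n+1}(z,r_n(z))$. For $z\in G_{n+1}$ we have
\begin{gather}
\varrho(z,r_n(z))\le\delta_n/10\quad\text{and}\quad h_n(z)\le c_n,\label{eq2}\\
h_n(z)<c_{n+1}\implies\varrho(z,r_n(z))\le\delta_{n+1}.\label{eq3}
\end{gather}
Moreover, unless $q,p\in G_{n+1}$ lie in the same set $T_j\setminus G_n$,
\begin{equation}\label{eq4}
\ell_{n+1}(q,p)=h_n(q)+\ell_n(r_n(q),r_n(p))+h_n(p).
\end{equation}
In particular, $r_n$ is $1$-Lipschitz from $\ell_{n+1}$ to $\ell_n$. This completes the recursion.

An \emph{$n$-chain} from $x$ to $y$ is a sequence
\[ x=q_0,\ p_1,q_1,\ \dotsc,\ p_k,q_k,\ p_{k+1}=y\qquad(k\ge0) \]
in $G_n$ such that $\varrho(p_i,q_i)\le\delta_n$ for $1\le i\le k$. We think of it as making $k$ jumps, from $p_i$ to $q_i$. Its \emph{cost} is
\[ kc_n+\sum_{i=0}^k\ell_n(q_i,p_{i+1}). \]
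Let $D_n(x,y)$ be the infimum of the costs of $n$-chains from $x$ to $y$. Then $D_n$ is a pseudometric on $G_n$ with $D_n\le\ell_n$, and $D_n(x,y)\le c_n$ whenever $\varrho(x,y)\le\delta_n$. The assumption on $\ell$ gives $D_0=\ell$.

\begin{claim}\label{NoShortcut}
For all $x,y\in G_n$ we have $D_n(x,y)\le D_{n+1}(x,y)$.
\end{claim}
\begin{claimproof}
Write $\bar z=r_n(z)$ and $h=h_n$, and consider an $(n+1)$-chain from $x$ to $y$. Call an index $i\in\{0,\dotsc,k\}$ \emph{inner} if $q_i$ and $p_{i+1}$ lie in the same set $T_j\setminus G_n$, and \emph{outer} otherwise. The indices $0$ and $k$ are outer. For an outer index $i$, (\ref{eq4}) gives
\[ D_n(\bar q_i,\bar p_{i+1})\le\ell_{n+1}(q_i,p_{i+1})-h(q_i)-h(p_{i+1}). \]
We show that any two consecutive outer indices $i<i'$ satisfy
\begin{equation}\label{eq5}
D_n(\bar p_{i+1},\bar q_{i'})\le h(p_{i+1})+(i'-i)c_{n+1}+h(q_{i'}).
\end{equation}
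Adding up all these inequalities then bounds $D_n(x,y)$ by the cost of the chain, which proves the claim.

By (\ref{eq2}), $\varrho(\bar p_t,\bar q_t)\le\frac2{10}\delta_n+\delta_{n+1}\le\frac3{10}\delta_n$ for $1\le t\le k$. Also $\bar q_t=\bar p_{t+1}$ when $t$ is inner. So one can pass from $\bar p_{i+1}$ to $\bar q_{i'}$ within $G_n$ in $u=i'-i$ steps, each of $\varrho$-length at most $\frac3{10}\delta_n$.

If $u\ge2$, divide these steps into $\lfloor u/2\rfloor$ groups of two or three consecutive steps. The ends of each group are at $\varrho$-distance at most $\delta_n$. Hence $D_n(\bar p_{i+1},\bar q_{i'})\le\lfloor u/2\rfloor c_n\le uc_{n+1}$.

If $u=1$, write $p=p_{i'}$ and $q=q_{i'}$. Then $D_n(\bar p,\bar q)\le c_n=2c_{n+1}$, so (\ref{eq5}) holds if $h(p)\ge c_{n+1}$ or $h(q)\ge c_{n+1}$. In the remaining case, (\ref{eq3}) gives $\varrho(\bar p,\bar q)\le3\delta_{n+1}$, and then $D_n(\bar p,\bar q)\le c_{n+1}$ by (\ref{eq1}). \claimend
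\end{claimproof}

Let $Z$ be the inverse limit of the spaces $G_n$ with bonding maps $r_n$. It is compact and metrizable. Every $z\in G_n$ determines a point $\xi\in Z$ with $\xi_m=z$ for all $m\ge n$. By (\ref{eq2}), for $\xi\in Z$ and $m\ge n$,
\begin{equation}\label{eq6}
\varrho(\xi_m,\xi_n)\le\delta_n/9\quad\text{and}\quad\ell_m(\xi_m,\xi_n)\le2c_n.
\end{equation}
Thus $\pi(\xi)=\lim_n\xi_n$ defines a continuous mapping $\pi\colon Z\to X$. Its image is compact and contains $\bigcup_nG_n$. This union is dense in $X$ because $\eta(\delta_n)<\delta_n\to0$, so $\pi$ is onto.

Define continuous pseudometrics on $Z$ by $d_n(\xi,\zeta)=D_n(\xi_n,\zeta_n)$. By (\ref{eq2}) and Claim \ref{NoShortcut},
\[ d_{n+1}(\xi,\zeta)\ge D_{n+1}(\xi_n,\zeta_n)-2c_n\ge d_n(\xi,\zeta)-2c_n. \]
So the sequence $d_n-4c_n$ is nondecreasing. By (\ref{eq6}), $d_m(\xi,\zeta)\le\ell_n(\xi_n,\zeta_n)+4c_n$ for $m\ge n$. Hence $d_n$ converges pointwise to a pseudometric $\hat d$, and for every $n$,
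\begin{equation}\label{eq7}
d_n(\xi,\zeta)-4c_n\le\hat d(\xi,\zeta)\le\ell_n(\xi_n,\zeta_n)+4c_n.
\end{equation}
The upper bound shows that $\hat d$ is continuous. By Dini's theorem, $d_n\to\hat d$ uniformly.

\begin{claim}\label{Kernel}
We have $\hat d(\xi,\zeta)=0$ if and only if $\pi(\xi)=\pi(\zeta)$.
\end{claim}
\begin{claimproof}
If $\pi(\xi)=\pi(\zeta)$, then $\varrho(\xi_n,\zeta_n)\le\delta_n$ by (\ref{eq6}). Therefore $d_n(\xi,\zeta)\le c_n$ for all $n$, and $\hat d(\xi,\zeta)=0$.

Conversely, suppose that $\hat d(\xi,\zeta)=0$, and fix $m$. For $n>m$, (\ref{eq7}) provides an $n$-chain from $\xi_n$ to $\zeta_n$ of cost less than $5c_n$. It has $k\le4$ jumps, and $\ell_n(q_i,p_{i+1})<5c_n$ for all $i$. The retraction $R=r_m\circ\dots\circ r_{n-1}$ is $1$-Lipschitz, so $\ell_m(R(q_i),R(p_{i+1}))<5c_n$. As $\ell_m$ is a compatible metric on the compact space $G_m$, this forces $\varrho(R(q_i),R(p_{i+1}))\le\delta_m/2$ once $n$ is large enough. Since $R$ moves points by at most $\delta_m/9$, we obtain $\varrho(q_i,p_{i+1})\le\delta_m$. Thus $\varrho(\xi_n,\zeta_n)\le4\delta_n+5\delta_m$ for all large $n$. Let $n\to\infty$ and then $m\to\infty$. \claimend
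\end{claimproof}

By Claim \ref{Kernel}, the formula $d(\pi(\xi),\pi(\zeta))=\hat d(\xi,\zeta)$ defines a metric on $X$. It is continuous because $\pi\times\pi$ is a quotient mapping, so it is compatible.

\begin{claim}
The metric $d$ is convex.
\end{claim}
\begin{claimproof}
Let $\xi,\zeta\in Z$. Take an $n$-chain from $\xi_n$ to $\zeta_n$ of cost $L\le d_n(\xi,\zeta)+c_n$. Traverse it, going from $q_i$ to $p_{i+1}$ along an $\ell_n$-geodesic. The accumulated cost grows continuously, apart from increments of $c_n$ at the jumps. Hence some point $z\in G_n$ splits the chain into two $n$-chains of cost at most $\frac12(L+c_n)$ each. If $\omega^n\in Z$ is the point determined by $z$, then
\[ \max\{d_n(\xi,\omega^n),\,d_n(\omega^n,\zeta)\}\le\tfrac12d_n(\xi,\zeta)+c_n. \]
Let $\omega$ be a cluster point of the sequence $(\omega^n)$. Since $d_n\to\hat d$ uniformly, $\pi(\omega)$ is a $d$-midpoint of $\pi(\xi)$ and $\pi(\zeta)$. \claimend
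\end{claimproof}

On $G\times G$ we have $\ell=D_0\le D_n\le\ell_n=\ell$, so $d$ extends $\ell$. Finally, given $x=\pi(\xi)$, put $x'=\xi_0$. By (\ref{eq6}), $\varrho(x,x')\le\delta$ and $d(x,x')=\lim_nD_n(\xi_n,\xi_0)\le2c$.
\end{proof}

The Bing-Moise theorem was not used in this proof, and it is a special case of the proposition. Indeed, $\eta(\delta)>\diam Q$ for large $\delta$, and then $G$ can be a single point.

\section{Peano continua admit convex metrics in a Baire class one way}

We now prove Theorem C. For $X\in\LC(Q)$, let
\[ \Conv(X)=\{d\in\M\,;\ \text{the restriction of }d\text{ to }X\times X\text{ is convex}\}. \]
This set is nonempty by the Bing-Moise theorem and Hausdorff's theorem. It is closed in $\M$, since midpoints pass to the limit by compactness. We shall show that the presence of an element of $\Conv(X)$ near a given metric is detected by a finite configuration of continua, modelled on a weighted graph.

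For each $e\in\M$ and $\eps>0$, fix $\delta(e,\eps)>0$ such that $e(x,y)\le\eps$ whenever $x,y\in Q$ and $\varrho(x,y)\le\delta(e,\eps)$.

\begin{definition}
An \emph{$(e,\eps)$-frame} in $X\in\LC(Q)$ consists of a finite connected simple graph $(V,E)$, edge lengths $\lambda\colon E\to(0,\eps)$ and continua $K_\alpha\subseteq X$, $\alpha\in V\cup E$, subject to the following conditions. Here $\lambda(u,v)$ denotes the shortest-path distance between the vertices $u$ and $v$.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item For $\alpha\ne\beta$, the continua $K_\alpha$ and $K_\beta$ meet if and only if one of $\alpha,\beta$ is an edge and the other is an end of this edge.
\item $\diam_eK_\alpha<\eps$ for $\alpha\in E$, and $|e(x,y)-\lambda(u,v)|<\eps$ for all $u,v\in V$, $x\in K_u$, $y\in K_v$.
\item $\bigcup_{v\in V}K_v$ is a strong $\eta(\delta(e,\eps))$-net of $X$.
\end{enumerate}
\end{definition}

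\begin{lemma}\label{FrameFsigma}
The set of all $X\in\LC(Q)$ which contain an $(e,\eps)$-frame is $F_\sigma$ in $\LC(Q)$.
\end{lemma}
\begin{proof}
Fix the graph $(V,E)$ and the number $m$ of continua witnessing (F3). There are countably many such choices. The remaining data, including these $m$ continua, range over the $\sigma$-compact space $(0,\eps)^E\times\CC(Q)^{V\cup E}\times\CC(Q)^m$. Condition (F2) is open. All the other requirements are finite conjunctions of open and closed conditions on $X$ and these data. Apply Lemma \ref{Projection}.
\end{proof}

\begin{lemma}\label{MetricToFrame}
If $d\in\Conv(X)$ and $\|d-e\|<\eps/10$, then $X$ contains an $(e,\eps)$-frame.
\end{lemma}
\begin{proof}
All geodesics in this proof are taken in $(X,d)$.

\begin{claim}\label{Geodesics}
Let $\mathcal A$ be a finite family of geodesics and let $S$ be a geodesic from $a$ to $b$. There is a geodesic from $a$ to $b$ which is a concatenation of finitely many arcs, each of which is either a subarc of a member of $\mathcal A$, or a subarc of $S$ meeting $\bigcup\mathcal A$ at most in its end-points.
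\end{claim}
\begin{claimproof}
We use induction on the size of $\mathcal A$, the empty case being trivial. Pick $A\in\mathcal A$. If $A$ misses $S$, apply the hypothesis to $\mathcal A\setminus\{A\}$. Otherwise let $p$ and $q$ be the first and the last point of $S$ in $A$. Replace the part of $S$ between them by the part of $A$ between them. Then apply the hypothesis for $\mathcal A\setminus\{A\}$ to the parts of $S$ from $a$ to $p$ and from $q$ to $b$, omitting degenerate parts. The resulting path still has length $d(a,b)$, so it is a geodesic. \claimend
\end{claimproof}

Put $\theta=\eps/10$ and choose $k\in\N$ with $\diam_dX\le k\theta$. Let $F$ be a finite strong $\eta(\delta(e,\eps))$-net of $X$ such that every point of $X$ is within $d$-distance $\theta/k$ of $F$. Join by a geodesic every two distinct points of $F$ whose $d$-distance is at most $3\theta$. Choosing these geodesics one at a time by Claim \ref{Geodesics}, we ensure that their union with $F$ is a finite topological graph. Subdivide it into a simple graph $(V,E)$ with $F\subseteq V$, so that each chosen geodesic is a union of edges and each edge is a subarc of a chosen geodesic of length at most $\theta$. Let $\lambda(\alpha)$ be the length of the edge $\alpha$.

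Let $a,b\in F$ be distinct. Cut a geodesic from $a$ to $b$ into $k$ equal parts, and move each interior division point to a nearest point of $F$. Consecutive points of the new sequence are at $d$-distance at most $(d(a,b)+2\theta)/k\le3\theta$. Hence the graph is connected and $\lambda(a,b)\le d(a,b)+2\theta$. Every vertex is within $\lambda$-distance $\frac32\theta$ of $F$, and $d\le\lambda$ on $V\times V$. It follows that
\[ d(u,v)\le\lambda(u,v)\le d(u,v)+8\theta\qquad\text{for all }u,v\in V. \]

For $\alpha\in E$, let $K_\alpha$ be the closed middle third of $\alpha$. For $v\in V$, let $K_v$ consist of $v$ and the closed thirds of edges which contain $v$. Then (F1) holds, and (F3) holds because $F\subseteq V$. Finally, $\diam_eK_\alpha<\frac13\theta+\theta<\eps$ for $\alpha\in E$, and for $x\in K_u$, $y\in K_v$ we have
\[ |e(x,y)-\lambda(u,v)|<\theta+\tfrac23\theta+8\theta<\eps. \qedhere \]
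\end{proof}

\begin{lemma}\label{FrameToMetric}
If $X$ contains an $(e,\eps)$-frame, then there is $d'\in\Conv(X)$ with $\|d'-e\|\le36\eps$.
\end{lemma}
\begin{proof}
Write $\delta=\delta(e,\eps)$. By Lemma \ref{Fatten}, we may assume that all the continua $K_\alpha$ are Peano. For an edge $\alpha$ with ends $u$ and $v$, choose an arc $A_\alpha\subseteq K_\alpha$ from $K_u$ to $K_v$ which meets $K_u\cup K_v$ only in its end-points. By (F1), these arcs are pairwise disjoint, and $A_\alpha$ meets no other $K_w$ with $w\in V$. The set
\[ G=\bigcup_{v\in V}K_v\cup\bigcup_{\alpha\in E}A_\alpha \]
is a continuum, and by (F3) it is a strong $\eta(\delta)$-net of $X$.

Make each $A_\alpha$ isometric to $[0,\lambda(\alpha)]$, and give each $K_v$ a convex metric of diameter at most $\eps/|V|$. Let $\ell$ be the glued metric on $G$. For $x\in K_u$ and $y\in K_v$ we have
\[ \lambda(u,v)\le\ell(x,y)\le\lambda(u,v)+\eps, \]
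because a shortest path in $(V,E)$ visits each vertex at most once. By (F2), $|\ell(x,y)-e(x,y)|\le2\eps$ for such points. Every point of $A_\alpha$ is within $\eps$ of an end-point of $A_\alpha$, in both $\ell$ and $e$. Therefore $|\ell-e|\le6\eps$ on $G\times G$.

In particular, $\ell(x,y)\le7\eps$ whenever $x,y\in G$ and $\varrho(x,y)\le\delta$. Proposition \ref{Extension} with $c=7\eps$ extends $\ell$ to a convex metric $d$ on $X$ such that every $x\in X$ has a point $x'\in G$ with $d(x,x')\le14\eps$ and $e(x,x')\le\eps$. Hence $|d-e|\le6\eps+2\cdot15\eps=36\eps$ on $X\times X$. Lemma \ref{Interpolation} provides $d'$.
\end{proof}

\begin{theorem}\label{ThmConv}
The assignment $\Conv$ on $\LC(Q)$ has a dense sequence of selectors of Baire class one. In particular, there is a mapping $X\mapsto d_X$ of Baire class one from $\LC(Q)$ to $\M$ such that $d_X$ restricts to a convex metric on $X$ for every $X$.
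\end{theorem}
\begin{proof}
Let $U\subseteq\M$ be open and fix a countable dense subset $\M_0$ of $\M$. Let $\mathcal P$ be the countable set of pairs $(e,\eps)$, with $e\in\M_0$ and $\eps>0$ rational, such that $U$ contains the closed ball in $\M$ with centre $e$ and radius $36\eps$. We claim that
\[ \Conv^-(U)=\bigcup_{(e,\eps)\in\mathcal P}\{X\in\LC(Q)\,;\ X\text{ contains an }(e,\eps)\text{-frame}\}. \]
The inclusion $\supseteq$ is Lemma \ref{FrameToMetric}. For the converse, let $d\in\Conv(X)\cap U$. Choose a rational $\eps>0$ such that $U$ contains the closed ball of radius $37\eps$ around $d$, and choose $e\in\M_0$ with $\|d-e\|<\eps/10$. Then $(e,\eps)\in\mathcal P$, and $X$ contains an $(e,\eps)$-frame by Lemma \ref{MetricToFrame}.

By Lemma \ref{FrameFsigma}, the set $\Conv^-(U)$ is $F_\sigma$. Lemma \ref{Selection} completes the proof.
\end{proof}

A metric on $X$ can also be coded by its graph, a compact subset of $Q\times Q\times\R$. The graph of the restriction of $d\in\M$ to $X\times X$ depends continuously on $(X,d)$, so Theorem C holds in this coding as well.

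\section{The Baire class cannot be lowered}

It remains to prove Theorem D. Its first part comes from approximating a continuum by continua which force every path between two given points to oscillate. Its second part comes from the Borel complexity of $\LC(Q)$.

\begin{lemma}\label{Zigzag}
For every $(X,a,b)\in\mathcal D$ there are $(X_n,a_n,b_n)\in\mathcal D$ converging to $(X,a,b)$ with the following property. Every path in $X_n$ from $a_n$ to $b_n$ passes successively through points $z_1,\dotsc,z_{2n}$ such that $\varrho(z_j,b)\le2^{-n}$ for odd $j$ and $\varrho(z_j,a)\le2^{-n}$ for even $j$.
\end{lemma}
\begin{proof}
Let $p_n\colon Q\to I^n$ be the projection to the first $n$ coordinates. Regard $I^n\times I$ as a subset of $Q$ by appending zeros. Let $w_j=p_n(b)$ for odd $j$ and $w_j=p_n(a)$ for even $j$. Put $a_n=(p_n(a),0)$, $b_n=(p_n(b),1)$ and
\[ X_n=\bigcup_{j=0}^{2n}\Big(p_n(X)\times\big\{\tfrac j{2n}\big\}\Big)\cup\bigcup_{j=1}^{2n}\Big(\{w_j\}\times\big[\tfrac{j-1}{2n},\tfrac j{2n}\big]\Big). \]
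This is a connected finite union of Peano continua, hence a Peano continuum. Since $p_n(X_n)=p_n(X)$, we have $(X_n,a_n,b_n)\to(X,a,b)$. Along a path from $a_n$ to $b_n$, the coordinate with index $n+1$ reaches the values $\frac{2j-1}{4n}$, $j=1,\dotsc,2n$, in this order. The only point of $X_n$ at which it takes the $j$-th value is $z_j=(w_j,\frac{2j-1}{4n})$.
\end{proof}

\begin{theorem}\label{ThmOpt}
\begin{enumerate}[label=(\roman*),font=\textup]
\item Every selector of $X\mapsto\Par(X)$ or of $\Conv$ is discontinuous at each nondegenerate $X\in\LC(Q)$. Every selector of $\Arc$ is discontinuous at each point of $\mathcal D$.
\item If $s$ is a selector of $X\mapsto\Par(X)$ or of $\Conv$, then $\LC(Q)$ is not a countable union of sets to each of which $s$ has a continuous restriction.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $(X,a,b)\in\mathcal D$ and take $(X_n,a_n,b_n)$ from Lemma \ref{Zigzag}. Suppose that $f_n\colon I\to X_n$ is continuous and its image contains $a_n$ and $b_n$. By the lemma, there are two points of $I$ at distance at most $1/(2n-1)$ whose images are at distance at least $\varrho(a,b)-2^{1-n}$. So the sequence $(f_n)$ is not equicontinuous, and it does not converge. This settles the cases of $\Par$ and $\Arc$.

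Now suppose that metrics $d_n\in\Conv(X_n)$ converge to $d\in\M$. Apply the lemma to a $d_n$-geodesic in $X_n$ from $a_n$ to $b_n$. For large $n$, we have $d_n(z_j,z_{j+1})\ge\frac12d(a,b)$ for all $j$. Therefore $d_n(a_n,b_n)\ge(n-\frac12)\,d(a,b)$, which contradicts the boundedness of $\|d_n\|$.

(ii) Let $Y$ be $C(I,Q)$ or $\M$, as appropriate. Let $\mathcal R\subseteq\CC(Q)\times Y$ be the set of pairs $(X,f)$ with $f(I)=X$, or of pairs $(X,d)$ with $d$ convex on $X$, respectively. In both cases $\mathcal R$ is closed, and its projection to $\CC(Q)$ is $\LC(Q)$.

Suppose that $\LC(Q)=\bigcup_nA_n$ and that the restriction of $s$ to each $A_n$ is continuous. By Kuratowski's extension theorem \cite[3.8]{Kechris}, this restriction extends to a continuous mapping $B_n\to Y$, where $B_n$ is $G_\delta$ in $\CC(Q)$ and $A_n\subseteq B_n\subseteq\overline{A_n}$. The graph of the extension lies in the closed set $\mathcal R$, so $B_n\subseteq\LC(Q)$. Hence $\LC(Q)=\bigcup_nB_n$ is $G_{\delta\sigma}$ in $\CC(Q)$. Embedding $\R^3$ into $Q$, we conclude that the Peano continua form a $G_{\delta\sigma}$ set in the hyperspace of subcontinua of $\R^3$. By a theorem of Mazurkiewicz \cite{Maz} (see also \cite{GvM}), this set is not $G_{\delta\sigma}$, a contradiction.
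\end{proof}

\end{document}
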